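\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\done}{\hfill$\square$}
\begin{document}

\title{The exact tunneling time of monotone Landau-Zener sweeps at finite force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The duration of a Landau-Zener transition, as read from a time-resolved population curve, depends on the basis and on a convention for the width of the curve. The known quantum speed limits are free of this ambiguity, but they are reached with jumps of the detuning, which in an accelerated optical lattice require an infinite force. We determine the speed limit at finite force for all monotone sweeps and every value of the adiabaticity parameter. We prove a sharp lower bound on the tunneling probability in terms of the delay of a sweep relative to the linear one. The only sweep that attains the bound makes a single stop at the avoided crossing. This gives, in closed form, the least delay needed for complete transfer. That time is independent of the basis, and it is fixed exactly by the adiabatic and diabatic populations at the zone edge during an ordinary linear sweep. Sweeps that reverse direction can be strictly faster, but their relative gain vanishes in both the slow and the fast limit.
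\end{abstract}

\section{Introduction}

The probability of a Landau-Zener (LZ) transition has been known since 1932 \cite{LZ}, but several inequivalent notions of its duration are in use. Ciampini, Morsch and Arimondo \cite{CMA} (see also \cite{Zenesini}) followed the transition in time with Bose-Einstein condensates in an accelerated optical lattice. They found a smooth step in the adiabatic basis. In the diabatic basis, oscillations made it hard to say when the transition is over. They proposed a quantitative study of the tunneling time, and of the quantum speed limit for nonlinear sweeps, as the next step. In this paper we solve that problem for monotone sweeps driven by a bounded force.

Near the edge of the Brillouin zone the atoms are described by
\begin{equation}
H(t)=\frac12\begin{pmatrix}\varepsilon(t)&\Delta E\\ \Delta E&-\varepsilon(t)\end{pmatrix},
\label{H}
\end{equation}
where $\dot\varepsilon$ is proportional to the force. The linear sweep $\varepsilon=2\alpha t$ has adiabaticity parameter $\gamma=4\hbar\alpha/\Delta E^2$. We set $\hbar=\Delta E=1$, so that its rate is $a=\gamma/2$. The system starts in the lower adiabatic level at $t=-\infty$, and the \emph{tunneling probability} $P$ is the population of the upper level at $t=+\infty$. The linear sweep gives $P=\zeta^2$, where
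\begin{equation}
\zeta=e^{-\pi/2\gamma}.
\end{equation}
We speak of \emph{complete transfer} between the diabatic states when $P=0$.

Transition times for the linear sweep have been defined through internal and external clocks \cite{Mullen}, superadiabatic bases \cite{LimBerry} and the population history \cite{Vitanov,YanWu}. Vitanov's jump times, which are used in \cite{CMA}, are
\begin{equation}
\tau_{\rm d/a}=P_{\rm d/a}(\infty)/\dot P_{\rm d/a}(0),
\label{jump}
\end{equation}
where $P_{\rm d/a}(t)$ is the transition probability in the diabatic or adiabatic basis. These times describe one particular sweep and do not limit what other sweeps can do.

Such limits come from optimal control. The speed limit for (\ref{H}) was studied numerically in \cite{Caneva} and reached with condensates in \cite{Bason}. Hegerfeldt \cite{Hegerfeldt} found the exact minimum time when $\varepsilon$ is free or $|\varepsilon|$ is bounded (see also \cite{Boscain}). Between the two diabatic states the unconstrained minimum is $\pi$. In his optimal protocols $\varepsilon$ jumps, and a finite switching time is treated only as a small correction. Continuous sweeps can also give complete transfer \cite{Garanin}, and optimized nonuniform sweeps have been studied in \cite{Chasseur}. The work closest to ours is that of Divakaran, Dutta and Sen \cite{DDS}, who computed $P$ exactly for a linear sweep that waits at the minimum gap. That protocol and its probability are theirs. What is new here is the proof that no monotone sweep with the same rate bound does better, at any $\gamma$. To our knowledge, no exact speed limit at a finite sweep rate was previously available for (\ref{H}).

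\section{Analytical results}

\subsection{The speed limit}

A \emph{sweep} is a Lipschitz function $\varepsilon(t)$ with $|\dot\varepsilon|\le a$, and with $\dot\varepsilon=a$ outside some bounded interval $[t_-,t_+]$. It is \emph{monotone} if $\dot\varepsilon\ge0$. Its accumulated and total \emph{delays} are
\begin{equation}
s(t)=\int_{-\infty}^t\Big(1-\frac{\dot\varepsilon}{a}\Big)dt',\qquad \tau=s(\infty).
\end{equation}
Thus a passage from $-\varepsilon_0$ to a large $\varepsilon_0$ lasts $2\varepsilon_0/a+\tau$, and minimizing the time means minimizing $\tau$. Neither $\tau$ nor $P$ involves a choice of basis, since the two bases coincide at $t=\pm\infty$. The \emph{central stop} of duration $\tau$ is the sweep that stays at $\varepsilon=0$ for a time $\tau$ and otherwise runs at rate $a$.

We use the Bloch vector $\mathbf r=-\langle\boldsymbol\sigma\rangle=(x,y,z)$. It obeys $\dot{\mathbf r}=\boldsymbol\Omega\times\mathbf r$ with $\boldsymbol\Omega=(1,0,\varepsilon)$, that is,
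\begin{equation}
\dot x=-\varepsilon y,\qquad \dot y=\varepsilon x-z,\qquad \dot z=y .
\label{Bloch}
\end{equation}
The lower level is the direction of $\boldsymbol\Omega$, so $\mathbf r(-\infty)=-\mathbf e_z$ and $P=[1-z(\infty)]/2$. For the linear sweep, the state at the crossing is known \cite{Vitanov} to be $(x_0,y_0,-\zeta)$, where
\begin{equation}
\begin{gathered}
x_0=\sqrt{1-\zeta^2}\,\sin\chi,\qquad y_0=\sqrt{1-\zeta^2}\,\cos\chi,\\
\chi=\frac\pi4+\arg\Gamma\Big(\frac12-\frac{i}{4\gamma}\Big)-\arg\Gamma\Big(1-\frac{i}{4\gamma}\Big).
\end{gathered}
\label{cross}
\end{equation}
One has $\chi=\pi/4+O(1/\gamma)$ for large $\gamma$ and $\chi=\pi/2-\gamma/2+O(\gamma^3)$ for small $\gamma$ \cite{Vitanov}. Both $x_0$ and $y_0$ are positive (Lemma~\ref{L1}). We put $g_0=\sqrt{1-x_0^2}=\sqrt{y_0^2+\zeta^2}$ and $d_0=2\arcsin\zeta$.

\begin{theorem}\label{T1}
For any $\gamma>0$ let
\begin{equation}
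\tau_*=2\arctan\frac{\zeta}{y_0}=2\arctan\frac{1}{\sqrt{e^{\pi/\gamma}-1}\,\cos\chi}.
\label{tstar}
\end{equation}
Every monotone sweep with delay $\tau\le\tau_*$ satisfies
\begin{equation}
\sqrt P\ \ge\ \zeta\cos\frac\tau2-y_0\sin\frac\tau2\ =\ g_0\sin\frac{\tau_*-\tau}{2}.
\label{main}
\end{equation}
Equality holds if and only if the sweep is the central stop of duration $\tau$. In particular, $\tau_*$ is the least delay with which a monotone sweep achieves complete transfer, and the optimal sweep is unique up to a shift in time.
\end{theorem}

At $\tau=0$ the equality is the LZ formula. The limits of (\ref{tstar}) are
\begin{equation}
\tau_*=\pi-\sqrt{2\pi/\gamma}+O(\gamma^{-3/2})\quad(\gamma\to\infty),\qquad
\tau_*\sim\frac4\gamma\,e^{-\pi/2\gamma}\quad(\gamma\to0).
\label{limits}
\end{equation}
The infinite-force value $\pi$ is therefore one end of the curve $\tau_*(\gamma)$.

\begin{theorem}\label{T2}
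Let $\tau_{\rm r}$ be the infimum of the delay over all sweeps with $P=0$, monotone or not. Then
\begin{equation}
d_0\le\tau_{\rm r}<\tau_*,\qquad g_0\tau_{\rm r}+\frac a4\tau_{\rm r}^2\ge d_0 .
\label{rev}
\end{equation}
Consequently $\tau_{\rm r}/\tau_*\to1$ both as $\gamma\to0$ and as $\gamma\to\infty$.
\end{theorem}

The proof of Theorem~\ref{T1} removes the delay of an arbitrary sweep from its two ends. We show that, unless all the delay sits at the crossing, one of the two ends is less efficient than the central stop. This requires two inequalities for the linear sweep, which we derive first.

\subsection{The linear sweep}

Let $\mathbf n_-(\varepsilon)=(x,y,z)$ be the solution for the linear sweep that starts at $-\mathbf e_z$, regarded as a function of $\varepsilon=at$. By the symmetry of (\ref{Bloch}), the solution that ends at $+\mathbf e_z$ is
\[
\mathbf n_+(\varepsilon)=\big(x(-\varepsilon),\,y(-\varepsilon),\,-z(-\varepsilon)\big).
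\]
Write $E=\sqrt{1+\varepsilon^2}$ and
\begin{equation}
h(\varepsilon)=\boldsymbol\Omega\cdot\mathbf n_-=x+\varepsilon z,\qquad
g(\varepsilon)=|\boldsymbol\Omega\times\mathbf n_-|=\sqrt{E^2-h^2}.
\end{equation}
Then $dh/d\varepsilon=z$ and $g(0)=g_0$. The function $g$ is the speed of the Bloch vector, or twice the energy uncertainty.

\begin{lemma}\label{L1}
(i) For $\varepsilon\le0$ one has $x>0$ and $y>0$, and the angle $\vartheta$ between $\mathbf n_-$ and $\boldsymbol\Omega$ is at most $2a/E^3$.

(ii) The speed $g$ is nondecreasing on $\varepsilon\le0$, and $g(\varepsilon)<g_0$ for $\varepsilon<0$.

(iii) $h(\varepsilon)\ge x_0-\zeta\varepsilon$ for all real $\varepsilon$.
\end{lemma}

\noindent\emph{Proof.} We continue the solution to the quadrant $\mathcal Q=\{\re t\le0,\ \im t\ge0\}$. With $D_\nu$ the parabolic cylinder function, put
\[
u=e^{\xi^2/4}D_\nu(\xi),\qquad v=-2i\dot u,\qquad \xi=e^{-3\pi i/4}\sqrt a\,t,\qquad \nu=-\frac{i}{4a}.
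\]
These entire functions satisfy $\dot u=iv/2$ and $\dot v=iu/2+i\varepsilon v$. In $\mathcal Q$ one has $|\arg\xi|\le\pi/4$. There the expansion $e^{\xi^2/4}D_\nu=\xi^\nu[1+O(\xi^{-2})]$ and the identity $(e^{\xi^2/4}D_\nu)'=\nu e^{\xi^2/4}D_{\nu-1}$ apply \cite{DLMF}. So $u$ is bounded, it is bounded away from zero at infinity, and $R=v/u$ obeys
\begin{equation}
\dot R=i\varepsilon R+\frac i2(1-R^2),\qquad R=-\frac1{2\varepsilon}\big[1+O(|\varepsilon|^{-2})\big]
\label{Ric}
\end{equation}
uniformly in $\mathcal Q$. By (\ref{Bloch}), $(x+iy)/(1-z)$ satisfies the same Riccati equation, which is a standard form of the problem \cite{Riccati}. The two functions agree for real $t$, since both describe the Bloch vector that starts at $-\mathbf e_z$. The auxiliary functions $Q$ and $G$ below are suggested by the Tait-Kneser theorem on nested osculating circles \cite{Tait}.

\emph{Step 1: $\re R>0$ in $\mathcal Q$.} Write $\varepsilon=p+iq$ with $p\le0\le q$, and let $Q=\re(\bar uv)+p|v|^2$. Along a horizontal line,
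\[
\frac{d}{dt}\re(\bar uv)=-p\im(\bar uv)-q\re(\bar uv),\qquad \frac{d}{dt}|v|^2=\im(\bar uv)-2q|v|^2 .
\]
Hence $\dot Q+qQ=(a-pq)|v|^2\ge0$. As $Q\to0$ at the left end of the line and $v$ has only isolated zeros, $Q>0$. It follows that $\re(\bar uv)>0$. Thus $u$ and $v$ have no zeros in $\mathcal Q$, and $\re R>0$. In particular $x>0$ for $t\le0$.

\emph{Step 2: the real axis.} The direction of $\boldsymbol\Omega$ corresponds to $R=1/(E-\varepsilon)$. Comparison with (\ref{Ric}) gives $\vartheta=O(|\varepsilon|^{-3})$ as $t\to-\infty$. Since $E-h=E(1-\cos\vartheta)$, the function $G=ay-E^2(E-h)$ tends to zero there. From (\ref{Bloch}),
\[
\dot G=-3a\varepsilon(E-h)\ge0\qquad(t\le0).
\]
The vector $\mathbf n_-$ cannot stay parallel to $\boldsymbol\Omega$ on an interval, so $G>0$ and $y>0$ for $t\le0$. Combining $G>0$ with $y\le\sin\vartheta$ gives $\tan(\vartheta/2)\le a/E^3$, which completes (i). Moreover $z$ increases up to the crossing, so $z\le-\zeta$ and $|R|<1$ for $t\le0$.

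\emph{Step 3: the imaginary axis.} Along this axis, $|u|^2$ and $|v|^2$ have the same derivative $-\re(\bar uv)$ with respect to $\im t$. Their difference is constant, and it is positive at infinity. So $|R|<1$ here too.

\emph{Step 4: the minimum principle.} By Step 1 and (\ref{Ric}), the function
\[
F=\frac{\dot R}{R}=i\varepsilon+\frac i2\Big(\frac1R-R\Big)
\]
is analytic on $\mathcal Q$ and tends to zero at infinity. It satisfies $\dot F=ia-iKF$ with $K=(R+1/R)/2$. On the imaginary axis, $\im F=\frac12(|R|^{-2}-1)\re R>0$.

Suppose that the harmonic function $\im F$ is negative somewhere in $\mathcal Q$. Its minimum is then attained at a real $t<0$. At that point $\re F=y/(1-z^2)>0$. Also $\re K>0$ and $\im K<0$, because $R$ lies in the open first quadrant and $|R|<1$. The derivative of $\im F$ in the direction of increasing $\im t$ is therefore
\[
\re\dot F=\re K\,\im F+\im K\,\re F<0 .
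\]
This is impossible at a minimum. Hence $\im F\ge0$ in $\mathcal Q$. On the real axis,
\[
\frac12\frac{d(g^2)}{d\varepsilon}=\varepsilon-hz=x\dot y-y\dot x=(x^2+y^2)\im F .
\]
This is nonnegative for $\varepsilon\le0$ and equals $x_0\zeta>0$ at $\varepsilon=0$, which proves (ii).

\emph{Step 5: the tangent line.} The vector $\mathbf n_--\mathbf n_+$ has constant length $2\zeta$. Its third component gives $z(\varepsilon)+z(-\varepsilon)\ge-2\zeta$. Since $z\le-\zeta$ for $\varepsilon\le0$, it follows that $z\ge-\zeta$ for $\varepsilon\ge0$. Integrating $dh/d\varepsilon=z$ from $0$ gives (iii). \done

\medskip
We use these inequalities through the following statement about plane vectors.

\begin{lemma}\label{L2}
Let $0<d<d_0$, $c=\cos(d/2)$, $b=\sin(d/2)$ and $\mathbf w_\pm=(c,\pm b)$. Suppose that $\varepsilon_1\le\varepsilon_2$ and that $\mathbf V_1,\mathbf V_2\in\mathbb R^2$ satisfy
\begin{gather*}
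\mathbf V_1\cdot\mathbf w_-=h(\varepsilon_1),\qquad \mathbf V_2\cdot\mathbf w_+=h(-\varepsilon_2),\qquad |\mathbf V_2-\mathbf V_1|\le\varepsilon_2-\varepsilon_1,\\
|\mathbf V_j|^2\le\varepsilon_j^2+x_0^2/c^2\qquad(j=1,2).
\end{gather*}
Then $\varepsilon_1=\varepsilon_2=0$.
\end{lemma}

\noindent\emph{Proof.} Note that $b<\zeta$. We first show that any real $X,Y,\varepsilon$ with
\begin{equation}
cX-bY=h(\varepsilon),\qquad X^2+Y^2\le\varepsilon^2+x_0^2/c^2
\label{hyp}
\end{equation}
satisfy
\begin{equation}
m:=bY-\zeta\varepsilon\le0,\quad\text{with equality only if }\varepsilon=0 .
\label{claim}
\end{equation}

Let $\varepsilon_c=x_0\zeta/(1-\zeta^2)$. Recall that $h^2-\varepsilon^2=1-g^2$. For $\varepsilon\le-\varepsilon_c$, parts (ii) and (iii) of Lemma~\ref{L1} give
\[
h(\varepsilon)^2-\varepsilon^2\ \ge\ (x_0+\zeta\varepsilon_c)^2-\varepsilon_c^2=\frac{x_0^2}{1-\zeta^2}>\frac{x_0^2}{c^2}.
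\]
This contradicts (\ref{hyp}), because $h^2\le X^2+Y^2$. So $\varepsilon>-\varepsilon_c$.

Now assume $m\ge0$. Part (iii) gives $cX\ge x_0+m$, and then (\ref{hyp}) implies
\[
N:=2x_0m+m^2+c^2(Y^2-\varepsilon^2)\le0 .
\]
If $\varepsilon>0$, then $Y\ge\zeta\varepsilon/b>\varepsilon$, so $N>0$. If $-\varepsilon_c<\varepsilon<0$, then $x_0>-(1-\zeta^2)\varepsilon/\zeta$. Inserting this bound and expanding with $b^2+c^2=1$, we obtain
\[
N\ \ge\ \Big(Y-\frac{b\varepsilon}{\zeta}\Big)^2+(1-\zeta^2)\Big(1-\frac{b^2}{\zeta^2}\Big)\varepsilon^2>0 .
\]
Hence $\varepsilon=0$, and then $N\le0$ forces $m=0$. This proves (\ref{claim}).

Write $\mathbf V_j=(X_j,Y_j)$ and apply (\ref{claim}) to $(X_1,Y_1,\varepsilon_1)$ and to $(X_2,-Y_2,-\varepsilon_2)$. The two values of $m$ are nonpositive, while their sum is
\[
\zeta(\varepsilon_2-\varepsilon_1)-b(Y_2-Y_1)\ge(\zeta-b)(\varepsilon_2-\varepsilon_1)\ge0 .
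\]
Both therefore vanish, and $\varepsilon_1=\varepsilon_2=0$. \done

\subsection{Monotone sweeps: proof of Theorem~\ref{T1}}

For any sweep, let $U(t)$ be the rotation that propagates (\ref{Bloch}) from $t_-$ to $t$. Define
\[
\mathbf w_\pm(t)=U(t)^{-1}\mathbf n_\pm(\varepsilon(t)),\qquad \mathbf B(t)=U(t)^{-1}\boldsymbol\Omega(t).
\]
Since $a\,d\mathbf n_\pm/d\varepsilon=\boldsymbol\Omega\times\mathbf n_\pm$, we have almost everywhere
\begin{equation}
\dot{\mathbf w}_\pm=-\dot s\,\mathbf B\times\mathbf w_\pm,\qquad |\dot{\mathbf w}_\pm|=\dot s\,g(\mp\varepsilon),\qquad |\dot{\mathbf B}|=|\dot\varepsilon| .
\label{frame}
\end{equation}
In addition, $\mathbf B\cdot\mathbf w_\pm=h(\mp\varepsilon)$ and $|\mathbf B|^2=1+\varepsilon^2$.

For $t_1\le t_2$, let $d(t_1,t_2)\in[0,\pi]$ be the angle between $\mathbf w_-(t_1)$ and $\mathbf w_+(t_2)$. Then $d(t,t)=d_0$. The actual state is $U(t)\mathbf w_-(t_-)$. After $t_+$ it keeps a fixed angle with $\mathbf n_+$, which tends to $\mathbf e_z$. Therefore
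\begin{equation}
\sqrt P=\sin\frac{d(t_-,t_+)}{2}.
\label{Pd}
\end{equation}

Suppose that $\varepsilon=0$ on an interval $[t_1,t_2]$ of length $\sigma$. Rotating $\mathbf n_\mp(0)$ about the $x$ axis by $\pm\sigma/2$ gives two vectors that are mirror images in the plane $z=0$. The angle between them is $d(t_1,t_2)$, so
\begin{equation}
\sin\frac{d(t_1,t_2)}2=\Big|\zeta\cos\frac\sigma2-y_0\sin\frac\sigma2\Big|=g_0\Big|\sin\frac{\tau_*-\sigma}2\Big| .
\label{stop}
\end{equation}
This is the waiting formula of \cite{DDS} in our notation, and it shows that the central stop gives equality in (\ref{main}). The duration of the shortest central stop that brings the angle down to $d\le d_0$ is
\[
\Psi(d)=\tau_*-2\arcsin\frac{\sin(d/2)}{g_0}.
\]
On $[0,d_0]$ we have
\begin{equation}
\Psi'(d)=-\frac1{f(d)},\qquad f(d)=\sqrt{1-\frac{x_0^2}{\cos^2(d/2)}}>0,\qquad f(0)=g_0 .
\end{equation}
We extend $\Psi$ continuously by zero for $d\ge d_0$.

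Now let the sweep be monotone, and consider the continuous function
\[
J(t_1,t_2)=\Psi\big(d(t_1,t_2)\big)-\big[s(t_2)-s(t_1)\big],\qquad t_-\le t_1\le t_2\le t_+ .
\]
It vanishes whenever $s(t_1)=s(t_2)$, so its maximum is nonnegative. Take a maximizer with $s(t_2)>s(t_1)$, if there is one. By (\ref{frame}), discarding end intervals on which $s$ is constant does not change $J$. We may thus assume that $s(t_1)<s(t)<s(t_2)$ for $t_1<t<t_2$. Put $\varepsilon_j=\varepsilon(t_j)$ and $d=d(t_1,t_2)$. Since $J\ge0$, we have $\Psi(d)>0$, and so $d<d_0$. We claim that $\varepsilon_1=\varepsilon_2=0$.

\emph{The case $d>0$.} Let $\mathbf M=\mathbf w_-(t_1)\times\mathbf w_+(t_2)/\sin d$ and $\lambda_j=\mathbf B(t_j)\cdot\mathbf M$. Move $t_j$ slightly into the interval, so that a delay $\delta s>0$ is removed. By (\ref{frame}) and the continuity of $\mathbf B$, the angle $d$ changes by $[\lambda_j+o(1)]\delta s$. Hence $J$ changes by
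\[
\big[1-\lambda_j/f(d)+o(1)\big]\,\delta s .
\]
Maximality gives $\lambda_j\ge f(d)$ for $j=1,2$. Let $\mathbf V_j$ be the projection of $\mathbf B(t_j)$ on the plane orthogonal to $\mathbf M$, which contains $\mathbf w_-(t_1)$ and $\mathbf w_+(t_2)$. Then
\[
|\mathbf V_j|^2=1+\varepsilon_j^2-\lambda_j^2\le\varepsilon_j^2+\frac{x_0^2}{\cos^2(d/2)},\qquad
|\mathbf V_2-\mathbf V_1|\le\int_{t_1}^{t_2}|\dot\varepsilon|\,dt=\varepsilon_2-\varepsilon_1 .
\]
All the hypotheses of Lemma~\ref{L2} hold, and the claim follows.

\emph{The case $d=0$.} By (\ref{frame}), removing a delay $\delta s$ at $t_1$ raises $d$ by at most $[g(\varepsilon_1)+o(1)]\delta s$. Maximality gives $g(\varepsilon_1)\ge f(0)=g_0$, so $\varepsilon_1\ge0$ by Lemma~\ref{L1}(ii). The same argument at $t_2$ gives $\varepsilon_2\le0$. Since $\varepsilon_1\le\varepsilon_2$, the claim follows again.

By monotonicity $\varepsilon=0$ on all of $[t_1,t_2]$, so $s(t_2)-s(t_1)=t_2-t_1=\sigma$. If $\sigma\le\tau_*$, then (\ref{stop}) gives $\Psi(d)=\sigma$. Otherwise $\Psi(d)\le\tau_*<\sigma$. In either case $J\le0$. The maximum of $J$ is therefore zero, and in particular
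\[
\Psi\big(d(t_-,t_+)\big)\le\tau .
\]
Together with (\ref{Pd}) this is (\ref{main}).

Finally, suppose that equality holds in (\ref{main}) with $\tau>0$. Then $(t_-,t_+)$ is itself a maximizer of $J$. By the claim, all the delay is accumulated at $\varepsilon=0$, so the sweep is the central stop. For $\tau=0$ the only sweep is the linear one. \done

\subsection{Sweeps with reversals: proof of Theorem~\ref{T2}}

Equations (\ref{frame}) and (\ref{Pd}) hold for all sweeps, and $\dot s\ge0$ still. Let $P=0$, so that $\mathbf w_-(t_-)=\mathbf w_+(t_+)$. Choose $[t_-,t_+]$ large enough to contain all zeros of $\varepsilon$.

Let $t_1$ be the first zero and $t_2$ the last. By (\ref{frame}) and Lemma~\ref{L1}(ii), the state at $t_1$ lies within an angle $g_0s(t_1)$ of $\mathbf n_-(0)$. The state at $t_2$ lies within $g_0[\tau-s(t_2)]$ of $\mathbf n_+(0)$. The latitudes $\arcsin z$ of $\mathbf n_\pm(0)$ differ by $d_0$. By (\ref{Bloch}) the latitude of the state changes at a rate of at most one, and $t_2-t_1=s(t_2)-s(t_1)$. Since $g_0\le1$, we get $d_0\le\tau$.

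Next, $g$ is 1-Lipschitz. Indeed, for the linear sweep $g=|\mathbf B\times\mathbf w_-|$ with $\mathbf w_-$ constant and $|d\mathbf B/d\varepsilon|=1$. With Lemma~\ref{L1}(ii) this gives $g(\varepsilon)\le g_0+\max(\varepsilon,0)$. The bound $\dot\varepsilon\ge-a$ is equivalent to $-\dot\varepsilon\le a\dot s/2$. So $\varepsilon(t)$ before $t_1$, and $-\varepsilon(t)$ after $t_1$, are at most $a|s(t)-s(t_1)|/2$. The triangle inequality now yields
\[
d_0=d(t_1,t_1)\le\int_{t_-}^{t_1}g(\varepsilon)\,\dot s\,dt+\int_{t_1}^{t_+}g(-\varepsilon)\,\dot s\,dt\le g_0\tau+\frac a4\tau^2 .
\]

To see that $\tau_{\rm r}<\tau_*$, take $\varepsilon=at$ for $t\le0$ and $\varepsilon=\kappa\sin(\pi t/T)$ on $[0,T]$. The angle $\psi=\arctan(z/y)$ starts from $\psi(0)=-\tau_*/2$ and obeys
\[
\dot\psi=1-\frac{\varepsilon xz}{y^2+z^2}.
\]
For $\kappa=0$ and $T=\tau_*/2$ we have $\psi(T)=0$, with $xz<0$ on $[0,T)$. At this point $\partial\psi(T)/\partial\kappa>0$ and $\partial\psi(T)/\partial T=1$. For small $\kappa>0$ there is therefore a $T<\tau_*/2$ with $z(T)=0$, and the rate bound is respected. Continue the sweep by $\varepsilon(2T-t)=-\varepsilon(t)$. The symmetry of (\ref{Bloch}) gives $z(2T-t)=-z(t)$, so the transfer is complete, with delay $2T<\tau_*$. This proves (\ref{rev}).

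As $\gamma\to\infty$, both $d_0$ and $\tau_*$ tend to $\pi$. As $\gamma\to0$, we have $\tau_*\to0$ and $g_0/a\to1$. Using $d_0\ge2\zeta=2g_0\sin(\tau_*/2)$ in (\ref{rev}), we find
\[
\tau_{\rm r}\ge\frac{2\sin(\tau_*/2)}{1+a\tau_*/4g_0}=\tau_*\,[1-O(\tau_*)] .
\]
Thus $\tau_{\rm r}/\tau_*\to1$ in both limits. \done

\subsection{Relation to time-resolved measurements}

The measurements of \cite{CMA} give access to $P_{\rm d}=(1+z)/2$ and $P_{\rm a}=(1-h/E)/2$ during a linear sweep. Their behavior at the zone edge determines $\tau_*$, so the speed limit can be measured without running the optimal protocol.

\begin{itemize}
\item In the \emph{diabatic} basis, $\dot P_{\rm d}(0)=y_0/2$ and $P_{\rm d}(\infty)=1-\zeta^2$. The jump time (\ref{jump}) and the speed limit therefore obey, for every $\gamma$,
\begin{equation}
\tan\frac{\tau_*}2=\frac{\tau_{\rm d}}{4\sinh(\pi/2\gamma)} .
\end{equation}
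The oscillations after the crossing do not enter this relation.

\item In the \emph{adiabatic} basis, $P_{\rm a}(0)=(1-x_0)/2$. Combining this with $P_{\rm d}(0)=(1-\zeta)/2$ gives
\begin{equation}
\sin\frac{\tau_*}2=\frac{1-2P_{\rm d}(0)}{2\sqrt{P_{\rm a}(0)\,[1-P_{\rm a}(0)]}} ,
\end{equation}
which involves no fit and no derivative. Also, (\ref{jump}) gives $\tau_{\rm a}=4\zeta/\gamma$, which is exactly the slow limit in (\ref{limits}).
\end{itemize}

A real sweep covers a finite range $[-\varepsilon_0,\varepsilon_0]$ and starts in the instantaneous lower level. Let $P_{\rm fin}$ be its final upper-level population, and let $P$ be the tunneling probability of its linear continuation. By Lemma~\ref{L1}(i), the lower level at each end lies within an angle $2a(1+\varepsilon_0^2)^{-3/2}$ of $\mathbf n_\mp$. Rotations preserve angles, so
\begin{equation}
\big|\arcsin\sqrt{P_{\rm fin}}-\arcsin\sqrt P\,\big|\le\frac{\gamma}{(1+\varepsilon_0^2)^{3/2}} .
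\end{equation}
Both the bound (\ref{main}) and its attainment carry over to finite sweeps within this error.

As an illustration, take the lattice depth $V=1.8E_{\rm rec}$ and the force $F_0=1.197$ of \cite{CMA}, with $F_0$ in units of the recoil energy per lattice spacing. The two-band approximation gives $\Delta E=V/2$ and $\gamma=32F_0E_{\rm rec}^2/\pi V^2\approx3.76$, for which the linear sweep has $P\approx0.43$. Formula (\ref{tstar}) gives $\tau_*\approx1.88\,\hbar/\Delta E$, about $0.40$ Bloch periods. Switching off the acceleration for this time at the zone edge cancels the tunneling, and no monotone sweep with the same maximal force cancels it with less delay.

\section{Conclusions}

We have found the exact trade-off between time and tunneling probability for monotone LZ sweeps of bounded rate, together with the unique optimal protocol, for every adiabaticity parameter. The resulting time $\tau_*$ is the delay needed to complete the transfer, and it does not depend on a basis or on a definition of the width of a step. It tends to the infinite-force speed limit for fast sweeps and to the adiabatic jump time (\ref{jump}) for slow ones. At every rate it is tied to the diabatic jump time by an identity.

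These results concern the two-level Hamiltonian (\ref{H}), so they neglect higher bands and interactions. For sweeps that may reverse direction we have obtained two-sided bounds and the leading behavior in both limits. The exact value of $\tau_{\rm r}$ at intermediate $\gamma$ remains open.

\end{document}
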